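\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\pp}{\langle p\rangle}
\newcommand{\qq}{\langle q\rangle}
\newcommand{\Dv}{\langle D_v\rangle}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Relativistic Landau equation]{Regularity for the relativistic Landau equation\\ by velocity averaging}
\author{Claude}
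\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Henderson, Snelson, Tarfulea, and Taskovi\'c that a solution of the inhomogeneous relativistic Landau equation with rapidly decaying initial data is smooth as long as it is bounded, its energy density is bounded above, and its mass density is bounded below. The proof uses neither De Giorgi nor Schauder estimates. All derivatives come from one repeated $L^2$ argument, based on the fact that the coefficients are velocity averages and hence smoother than the solution. The resulting bounds do not depend on the length of the time interval.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the relativistic Landau equation, proposed by Beliaev and Budker \cite{BB} to describe Coulomb collisions in a plasma of fast particles. Normalize the speed of light to $1$ and write $\pp=\sqrt{1+|p|^2}$. The density $f(t,x,p)\geq0$ of particles with position $x\in\R^3$ and momentum $p\in\R^3$ then satisfies
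\begin{equation}\label{e.main}
\Big(\partial_t+\frac p\pp\cdot\nabla_x\Big)f=\Q(f,f),\qquad
\Q(f,g)=\nabla_p\cdot\int_{\R^3}\Phi(p,q)\big(f(q)\nabla_pg(p)-g(p)\nabla_qf(q)\big)\dd q .
\end{equation}
In terms of $\rho=\pp\qq-p\cdot q$, the kernel is $\Phi=\Lambda S$, where
\begin{equation}\label{e.Phi}
\Lambda=\frac{\rho^2}{\pp\qq(\rho^2-1)^{3/2}},\qquad
S=(\rho^2-1)\Id-(p-q)\otimes(p-q)+(\rho-1)(p\otimes q+q\otimes p).
\end{equation}
We denote the initial data by $f_{\rm in}$, and the mass and energy densities by
\[
M_f(t,x)=\int_{\R^3}f\dd p,\qquad E_f(t,x)=\int_{\R^3}\pp f\dd p .
\]

Henderson, Snelson, Tarfulea, and Taskovi\'c \cite{HSTT} proved that bounds on $M_f$, $E_f$, and $\|f\|_{L^\infty}$ control every derivative of $f$, with no assumption of closeness to equilibrium. Our purpose is to give a simpler proof of their theorem. Its tools are a barrier argument, Plancherel's theorem, Young's inequality, and the Sobolev embedding. The only facts about \eqref{e.main} that we quote are the formulas \eqref{e.div} for the divergence of $\Phi$.

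\subsection{Main results}

We begin with decay in $p$. Classical solutions are defined in Section \ref{s:form}.

\begin{theorem}\label{t:decay}
Let $f$ be a classical solution of \eqref{e.main} on $[0,T]\times\R^6$ with $E_f\leq E_0$ and $f\leq F_0$. Suppose that $\pp^kf_{\rm in}\leq M_k$ for some $k>0$.
\begin{enumerate}
\item[(a)] If $M_f\geq m_0>0$ and $k\geq k_0(m_0,E_0,F_0)$, then $\pp^kf\leq M_k+C$, with $C=C(k,m_0,E_0,F_0)$.
\item[(b)] With no condition on the mass, $\pp^kf\leq e^{Ct}M_k$, with $C=C(k,E_0,F_0)$. If $e^{\sigma\pp}f_{\rm in}\leq N$ for some $\sigma>0$, then $e^{\sigma\pp}f\leq N\exp(CNte^{Ct})$, with $C=C(\sigma,E_0,F_0)$.
\end{enumerate}
\end{theorem}

Part (b) is \cite[Theorem 1.1]{HSTT}. We do not use it, but include it because it takes only a few more lines. Our main goal is the following statement, which is \cite[Theorem 1.2]{HSTT}.

\begin{theorem}\label{t:main}
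Let $f$ be a classical solution of \eqref{e.main} on $[0,T]\times\R^6$ such that
\[
M_f\geq m_0>0,\qquad E_f\leq E_0,\qquad f\leq F_0,
\]
and suppose that $\pp^kf_{\rm in}\leq M_k<\infty$ for every $k>0$. Then $f\in C^\infty((0,T]\times\R^6)$. For every derivative $\partial^\beta$ in $(t,x,p)$, every $k>0$, and every $\tau\in(0,T]$,
\[
\|\pp^k\partial^\beta f\|_{L^\infty([\tau,T]\times\R^6)}\leq K_{\beta,k},
\]
where $K_{\beta,k}$ depends only on $\beta$, $k$, $\tau$, $m_0$, $E_0$, $F_0$, and $M_\ell$ for some $\ell>k$.
\end{theorem}

The proof in \cite{HSTT} controls the decay of $f$ by Theorem \ref{t:decay}(b), whose bounds grow with time. We use part (a) in its place, which is why $T$ does not enter $K_{\beta,k}$.

\subsection{Related work}

Equation \eqref{e.main} was studied near equilibrium by Strain and Guo \cite{SG}, and in the homogeneous case by Strain and Taskovi\'c \cite{ST}. A fuller history can be found in \cite{HSTT}.

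The proof of Theorem \ref{t:main} in \cite{HSTT} follows the scheme of Henderson and Snelson \cite{HS} for the classical Landau equation. It starts from the De Giorgi-type H\"older estimate of \cite{GIMV} and then alternates Schauder estimates of two different orders. This requires an anisotropic change of variables to restore uniform ellipticity, comparisons between several H\"older norms, and H\"older bounds for all derivatives of the coefficients. We know of no other proof. Recent work on the Landau--Fermi--Dirac equation \cite{GH} also obtains smoothness from Schauder theory, and Wang \cite{Wang} has shown that relativistic Schauder estimates fail if the data are H\"older continuous in $p$ alone.

The argument closest in spirit to ours is that of Chen, Desvillettes, and He \cite{CDH} for the classical equation. They also combine energy estimates with averaging lemmas, but they start from a bound in a Sobolev space of high order. Here we start from $L^\infty$.

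Several of our ingredients are borrowed. The barrier method and the passage from momentum to velocity are as in \cite{HSTT}; see \cite{CSS} for an earlier use of such barriers. Velocity averaging goes back to \cite{GLPS}. The proof of Lemma \ref{l:average} follows the idea of Bouchut and Desvillettes \cite{BD}, and Lemma \ref{l:energy} is a frequency-localized form of Bouchut's hypoelliptic estimate \cite{Bouchut}. The splitting in Lemma \ref{l:comm} is standard in paradifferential calculus \cite{Bony,Taylor}.

\subsection{Difficulties and proof ideas}

\subsubsection{Decay}
For large $|p|$, the drift in the nondivergence form of $\Q$ has a favorable sign. It dominates the other terms when $\Q(f,\cdot)$ acts on $\pp^{-k}$ with $k$ large, so this function is a time-independent barrier.

\subsubsection{Regularity}
As a function of the velocity $v=p/\pp$, the density $F$ is supported in the unit ball and solves
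\[
(\partial_t+v\cdot\nabla_x)F=\partial_{ij}(A_{ij}F)-\partial_i(B_iF).
\]
We measure its regularity on a Sobolev scale in which one derivative in $x$ counts as slightly fewer than three in $v$. The proof alternates two observations.
\begin{itemize}
\item \emph{The coefficients are smoother than $F$.} They are averages of $F$ against kernels with an integrable singularity. If $F$ has $s$ derivatives, then they have $s+\frac15$.
\item \emph{A bounded solution inherits part of this gain.} At frequency $\mu$, we split $A$ at a frequency slightly below $\mu$. The low part almost commutes with the localization, whatever its modulus of continuity. The high part is small in $L^2$ by the first observation, and it multiplies the \emph{bounded} function $F$. An energy estimate then shows that $F$ has a little more than $s$ derivatives.
\end{itemize}
The iteration starts at $s=0$ and has the same form at every order, so no initial H\"older estimate is needed.

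The coefficients degenerate as $|v|\to1$, but only polynomially, while $F$ vanishes there to infinite order. At frequency $\mu$, we replace them by constants in a layer whose width is a very small negative power of $\mu$. This costs a very small power of $\mu$, which the gain absorbs.

\subsection{Notation}

We sum over repeated indices and write $\partial_i=\partial_{v_i}$. The open unit ball of $\R^3$ is $\BB$. The notation $X\lesssim X'$ means $X\leq CX'$; the dependence of $C$ is specified in each section.

\subsection{Outline of the paper}

Section \ref{s:prelim} collects formulas for the collision operator, and Section \ref{s:decay} proves Theorem \ref{t:decay}. Section \ref{s:linear} contains three linear estimates, and Section \ref{s:coeffs} treats the coefficients. Theorem \ref{t:main} is proved in Section \ref{s:higher}.

\section{Preliminaries and known results}\label{s:prelim}

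\subsection{Form of the collision operator}\label{s:form}

Let $W=\rho/\sqrt{\rho^2-1}$. By \cite{SG,ST}, the following identities hold in the sense of distributions:
\begin{equation}\label{e.div}
\nabla_p\cdot\Phi=2\Lambda(\rho q-p),\qquad
\nabla_q\cdot\Phi=2\Lambda(\rho p-q),\qquad
\nabla_p\cdot(\nabla_q\cdot\Phi)=\frac{4W}{\pp\qq}+\frac{c_*}{\pp}\,\delta_{p=q}.
\end{equation}
Here $c_*>0$ is a numerical constant whose value plays no role. (In the literature, the last coefficient appears as a multiple of $\pp\int_0^\pi(1+|p|^2\sin^2\theta)^{-3/2}\sin\theta\dd\theta$, which equals $2/\pp$.) The product rule then gives the nondivergence and double divergence forms
\begin{equation}\label{e.forms}
\Q(f,g)=\tr(a^fD_p^2g)+b^f\cdot\nabla_pg+c^fg=\partial_{p_i}\partial_{p_j}(a^f_{ij}g)-\partial_{p_i}(\tilde b^f_ig),
\end{equation}
where
\[
\begin{aligned}
a^f&=\int\Phi f(q)\dd q, & b^f&=2\int\Lambda(\rho-1)(p+q)f(q)\dd q,\\
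c^f&=\frac4\pp\int\frac W\qq f(q)\dd q+\frac{c_*f(p)}\pp,\qquad & \tilde b^f&=2\int\Lambda(\rho+1)(q-p)f(q)\dd q.
\end{aligned}
\]
A \emph{classical solution} is a continuous $f\geq0$ on $[0,T]\times\R^6$ that, for $t>0$, is $C^1$ in $(t,x)$, is $C^2$ in $p$, and satisfies \eqref{e.main} pointwise with $\Q$ in nondivergence form. No global bounds on its derivatives are assumed.

\subsection{The kernel}

The kernel is simplest in velocity variables. Set
\[
v=\frac p\pp,\qquad w=\frac q\qq,\qquad z=w-v,\qquad d_v=1-|v|^2=\pp^{-2},
\]
and
\[
G=\Id-v\otimes v,\qquad |z|_v^2=z\cdot G^{-1}z,\qquad J=D_pv=\pp^{-1}G .
\]
Then $d_v\Id\leq G\leq\Id$, $G^{-1}=\Id+p\otimes p$, $\det J=\pp^{-5}$, and $\rho=\pp\qq(1-v\cdot w)$.

\begin{lemma}\label{l:kernel}
For $p\neq q$, we have $q-\rho p=\qq G^{-1}z$, $\ \rho^2-1=\qq^2|z|_v^2$, and
\begin{equation}\label{e.cA}
\cA(v,w):=J\Phi J=\frac{(1-v\cdot w)^2}{\pp}\,\frac{|z|_v^2G-z\otimes z}{|z|_v^3}\geq0 .
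\end{equation}
\end{lemma}

\begin{proof}
Since $Gp=v/\pp$, we have $G(q-\rho p)=\qq(w-(v\cdot w)v)-\qq(1-v\cdot w)v=\qq z$. Since $v\cdot(q-\rho p)=\qq-\rho\pp$, it follows that
\[
\qq^2|z|_v^2=(q-\rho p)\cdot G(q-\rho p)=|q-\rho p|^2-(\qq-\rho\pp)^2=\rho^2-1 .
\]
Expanding \eqref{e.Phi} gives $S=(\rho^2-1)G^{-1}-(q-\rho p)\otimes(q-\rho p)$. Hence $GSG=\qq^2(|z|_v^2G-z\otimes z)$, which yields the formula for $\cA$. Its sign follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{l:W}
For $p\neq q$,
\[
1\leq W\leq3+\frac{2\qq}{|p-q|},\qquad \Lambda(\rho-1)=\frac\rho{\rho+1}\,\frac W{\pp\qq},\qquad 0\leq\Phi\leq7W\Id .
\]
\end{lemma}

\begin{proof}
As in \cite{GS}, the inequality $1+p\cdot q\leq\pp\qq$ gives
\[
2\pp\qq(\rho-1)\geq\pp^2\qq^2-(1+p\cdot q)^2\geq|p-q|^2 .
\]
Thus $W\leq1+(\rho-1)^{-1/2}\leq1+\sqrt{2\pp\qq}/|p-q|$, and the first claim follows from $\sqrt{\pp\qq}\leq\qq+|p-q|$. The second is the definition of $\Lambda$. For the third, $\Phi\geq0$ by \eqref{e.cA}, and $\tr S\leq(\rho-1)(3\rho+3+2p\cdot q)\leq7(\rho-1)\pp\qq$.
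\end{proof}

\section{Polynomial and exponential decay}\label{s:decay}

In this section, $f$ is as in Theorem \ref{t:decay}, and implied constants depend only on $E_0$ and $F_0$.

\begin{lemma}\label{l:abc}
The coefficients satisfy $|a^f|\lesssim\pp^{1/2}$, $|b^f|\lesssim1$, and $0\leq c^f\lesssim\pp^{-1}$. All three are also $\lesssim\sup_q\qq^5f(t,x,q)$. If $M_f\geq m_0$, then
\[
b^f\cdot p\geq\frac{m_0^2}{E_0}\,\frac{|p|^2}\pp-C\pp^{1/2},\qquad C=C(E_0,F_0).
\]
\end{lemma}

\begin{proof}
Let $I_0=\int Wf(q)\dd q$ and $I_1=\int W\qq^{-1}f(q)\dd q$. Lemma \ref{l:W} and $\frac12\leq\frac\rho{\rho+1}\leq1$ give
\[
|a^f|\lesssim I_0,\qquad |b^f|\leq2I_1+\frac{2I_0}\pp,\qquad c^f=\frac{4I_1+c_*f}\pp,\qquad b^f\cdot p\geq\frac{|p|^2}\pp I_1-2I_0 .
\]
Now use the upper bound on $W$. Splitting the integral at $|p-q|=1$ gives $I_1\lesssim1$, and splitting at $|p-q|=\pp^{-1/2}$ gives $I_0\lesssim\pp^{1/2}$. Moreover, $I_1\leq I_0\lesssim\sup_q\qq^5f$. Finally, $I_1\geq\int\qq^{-1}f\dd q\geq M_f^2/E_f$ by the Cauchy--Schwarz inequality.
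\end{proof}

\begin{proof}[Proof of Theorem \ref{t:decay}]
We first record a comparison principle. Let $g(t,p)\geq0$ be smooth, with $g(0,p)\geq f_{\rm in}(x,p)$, and suppose that $\partial_tg\geq\Q(f,g)$ wherever $g<F_0$. We claim that $f\leq g$.

Let $\mathcal L=\partial_t+\frac p\pp\cdot\nabla_x-\Q(f,\cdot)$ and $h=e^{\gamma t}(\langle x\rangle+\pp)$. By Lemma \ref{l:abc}, $\mathcal Lh>0$ if $\gamma$ is large. For $\eps>0$, the function $g+\eps h-f$ is positive at $t=0$ and for large $(x,p)$. Suppose that it has a first zero. At that point $g<F_0$, so $\mathcal L(g+\eps h-f)>0$. But at a first zero this quantity is nonpositive, because $a^f\geq0$. Hence $f<g+\eps h$, and we let $\eps\to0$.

For (a), Lemma \ref{l:abc} gives
\[
\pp^{k+1}\Q(f,\pp^{-k})\leq C_k\pp^{-1/2}-k\,\frac{m_0^2}{E_0}\,\frac{|p|^2}{\pp^2}+C,
\]
where $C$ does not depend on $k$. If $k\geq k_0:=2CE_0/m_0^2$, the right side is negative for $|p|\geq R$, with $R=R(k,m_0,E_0,F_0)$. We may therefore take $g=(M_k+F_0\langle R\rangle^k)\pp^{-k}$.

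For (b), Lemma \ref{l:abc} gives $\Q(f,\pp^{-k})\leq C\pp^{-k}$, so we may take $g=M_ke^{Ct}\pp^{-k}$. If $e^{\sigma\pp}f_{\rm in}\leq N$, the case $k=5$ and Lemma \ref{l:abc} show that $\Q(f,e^{-\sigma\pp})\leq CNe^{Ct}e^{-\sigma\pp}$. We then take $g=N\exp(CNte^{Ct})e^{-\sigma\pp}$.
\end{proof}

\section{Estimates for linear kinetic equations}\label{s:linear}

\subsection{Notation}

We work with functions of $(t,x,v)\in[0,\tau]\times\R^6$. The $L^2$ and $L^\infty$ norms on this set are $\|\cdot\|$ and $\|\cdot\|_\infty$. The unitary Fourier transform in $(x,v)$ is $\hat g(t,\xi,\eta)$, and $\Dv^{-1}$ is the multiplier with symbol $\langle\eta\rangle^{-1}$. The transport operator $Y=\partial_t+v\cdot\nabla_x$ satisfies
\[
\widehat{Yg}=(\partial_t-\xi\cdot\nabla_\eta)\hat g .
\]

Fix $\kappa\in[2,3]$. For $s\geq0$, define
\[
r(\xi,\eta)=|\xi|^{1/\kappa}+|\eta|,\qquad \|g\|_s=\|(1+r)^s\hat g\| .
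\]
The function $r$ is subadditive. Choose an even $\phi\in C_c^\infty(\{r<2\})$ with $0\leq\phi\leq1$ and $\phi=1$ on $\{r\leq1\}$. Let $P_\mu$ be the multiplier with symbol $\phi(\mu^{-\kappa}\xi,\mu^{-1}\eta)$, and let $\Delta_\mu=P_\mu-P_{\mu/2}$. The symbol $m_\mu$ of $\Delta_\mu$ is supported in $\{\mu/2\leq r\leq2\mu\}$. The commutator $[Y,\Delta_\mu]$ is the multiplier with symbol $-\xi\cdot\nabla_\eta m_\mu=O(\mu^{\kappa-1})$. By Plancherel's theorem,
\begin{equation}\label{e.LP}
\|(1-P_\mu)g\|+\|\Delta_\mu g\|\lesssim\mu^{-s}\|g\|_s,\qquad \|[Y,\Delta_\mu]g\|\lesssim\mu^{\kappa-1-s}\|g\|_s .
\end{equation}
Conversely, writing $g=P_1g+\sum_{j\geq1}\Delta_{2^j}g$, we see that
\begin{equation}\label{e.sum}
\|g\|_s\lesssim\|g\|+\sup_{\mu\geq1}\mu^{s'}\|\Delta_\mu g\|\qquad\text{if }s'>s .
\end{equation}
In this section, implied constants depend only on $\kappa$, $\phi$, and the Sobolev exponents.

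A \emph{block} at frequency $\mu\geq1$ is a real-valued $u$ that is Lipschitz in $t$ with values in the Schwartz space, vanishes at $t=0$, and has $\hat u$ supported in $\{\mu/2\leq r\leq2\mu\}$.

\subsection{Averaging and energy estimates}

The first lemma says that transport carries a block quickly through the low frequencies in $v$.

\begin{lemma}\label{l:average}
If $u$ is a block at frequency $\mu$ and $0<\nu\leq\mu/4$, then
\[
\|\mathbf 1_{|\eta|\leq\nu}\,\hat u\|^2\lesssim\nu\mu^{-\kappa}\int|\hat u|\,|\widehat{Yu}|\dd t\dd\xi\dd\eta .
\]
\end{lemma}

\begin{proof}
Fix $(\xi,\eta)$ and let $U(t)=\hat u(t,\xi,\eta-t\xi)$. Then $U(0)=0$ and $U'(t)=\widehat{Yu}(t,\xi,\eta-t\xi)$. The set of times at which $|\eta-t\xi|\leq\nu$ has length at most $2\nu/|\xi|$. Therefore
\[
|\xi|\int_0^\tau\mathbf 1_{|\eta-t\xi|\leq\nu}|U|^2\dd t\leq2\nu\sup_t|U|^2\leq4\nu\int_0^\tau|U|\,|U'|\dd t .
\]
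Integrate in $(\xi,\eta)$. To conclude, note that $|\xi|\geq(\mu/4)^\kappa$ on the part of the support of $\hat u$ where $|\eta|\leq\nu$.
\end{proof}

\begin{lemma}\label{l:energy}
Let $u$ be a block at frequency $\mu$ that solves
\[
Yu=\nabla_v\cdot(A\nabla_vu+R)+R_0,
\]
where $A$ is measurable and symmetric with $K^{-1}\Id\leq A\leq K\Id$, and $R,R_0\in L^2$. Then
\[
\|u\|\lesssim K^3\big(\mu^{-\kappa/3}\|R\|+\mu^{-2\kappa/3}\|R_0\|\big).
\]
\end{lemma}

\begin{proof}
Let $\cE=\|R\|^2+\|R_0\|\|u\|$. Multiply the equation by $u$ and integrate. Since $\int uYu\geq0$, we obtain $K^{-1}\|\nabla_vu\|^2\leq\|R\|\|\nabla_vu\|+\|R_0\|\|u\|$, and so $\|\nabla_vu\|^2\lesssim K^2\cE$. Using the equation again,
\[
\int|\hat u|\,|\widehat{Yu}|\leq\|\nabla_vu\|\,\|A\nabla_vu+R\|+\|u\|\|R_0\|\lesssim K^3\cE .
\]
Lemma \ref{l:average} with $\nu=\mu^{\kappa/3}/4$ now gives
\[
\|u\|^2\leq\nu^{-2}\|\nabla_vu\|^2+\|\mathbf 1_{|\eta|\leq\nu}\,\hat u\|^2\lesssim K^3\mu^{-2\kappa/3}\cE .
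\]
Young's inequality finishes the proof.
\end{proof}

\subsection{A commutator estimate}

The next lemma requires no continuity of the coefficient $a$.

\begin{lemma}\label{l:comm}
Let $D$ be $\Delta_\mu$ or $\mu^{-1}\partial_j\Delta_\mu$. For $0<\lambda\leq\mu/16$ and $s,\sigma\geq0$,
\begin{equation}\label{e.comm}
\|[D,a]g\|\lesssim\lambda^{-\sigma}\|a\|_\sigma\|g\|_\infty+\frac\lambda\mu\,\mu^{-s}\|a\|_\infty\|g\|_s .
\end{equation}
In particular,
\begin{equation}\label{e.product}
\|\Delta_\mu(ag)\|\lesssim\mu^{-s}\big(\|a\|_s\|g\|_\infty+\|a\|_\infty\|g\|_s\big).
\end{equation}
\end{lemma}

\begin{proof}
The operator $D$ is convolution with $\mu^{3\kappa+3}\vartheta(\mu^\kappa x,\mu v)$ for a fixed Schwartz function $\vartheta$. It is thus bounded on $L^2$ and $L^\infty$, uniformly in $\mu$. Write $a=a_{\rm lo}+a_{\rm hi}$ with $a_{\rm lo}=P_\lambda a$. Then
\[
\|[D,a_{\rm hi}]g\|\leq\|D(a_{\rm hi}g)\|+\|a_{\rm hi}Dg\|\lesssim\|a_{\rm hi}\|\|g\|_\infty\lesssim\lambda^{-\sigma}\|a\|_\sigma\|g\|_\infty .
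\]
Both $P_{\mu/8}g$ and $a_{\rm lo}P_{\mu/8}g$ have frequencies in $\{r\leq3\mu/8\}$, so $[D,a_{\rm lo}]P_{\mu/8}g=0$. Differentiating the kernel of $P_\lambda$ gives
\[
|a_{\rm lo}(t,x,v)-a_{\rm lo}(t,x',v')|\lesssim\frac\lambda\mu\|a\|_\infty\big(\mu^\kappa|x-x'|+\mu|v-v'|\big).
\]
By Young's convolution inequality, the norm of $[D,a_{\rm lo}]$ on $L^2$ is $\lesssim(\lambda/\mu)\|a\|_\infty$. Applying this to $(1-P_{\mu/8})g$ and using \eqref{e.LP} proves \eqref{e.comm}. For \eqref{e.product}, write $\Delta_\mu(ag)=a\Delta_\mu g+[\Delta_\mu,a]g$ and take $\lambda=\mu/16$ and $\sigma=s$.
\end{proof}

\section{Regularity estimates for the coefficients}\label{s:coeffs}

From now on, $f$ is as in Theorem \ref{t:main}. Fix a target exponent $s_*\geq1$, and set
\begin{equation}\label{e.delta}
\delta=\frac1{10s_*+12},\qquad \kappa=3-3\delta .
\end{equation}
Implied constants may depend on $m_0$, $E_0$, $F_0$, $\tau$, $s_*$, the cutoff functions $\zeta$ and $\tilde\zeta$ below, and finitely many $M_\ell$. They never depend on $T$ or on the parameters $\eps$ and $\mu$.

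\subsection{The equation in velocity variables}

Define $F(t,x,v)=\pp^5f(t,x,p)$ for $v\in\BB$, and $F=0$ for $v\notin\BB$, so that $F\dd v=f\dd p$. By Theorem \ref{t:decay}(a),
\begin{equation}\label{e.Fbounds}
0\leq F\leq C_L\,d_v^L\quad\text{for }v\in\BB\text{ and every }L\geq0,\qquad \int F\dd v\geq m_0 .
\end{equation}
Given $\varphi\in C_c^\infty((0,T)\times\R^6)$, test \eqref{e.main} with $\varphi(t,x,p/\pp)$, using the last form of $\Q$ in \eqref{e.forms}. This is legitimate because $f$ decays rapidly in $p$ and the coefficients grow at most polynomially. By the chain rule,
\begin{equation}\label{e.F}
YF=\partial_{ij}(A_{ij}F)-\partial_i(B_iF)
\end{equation}
in the sense of distributions on $(0,T)\times\R^6$. Here $A=\int_\BB\cA(v,w)F(w)\dd w$ and $B=\int_\BB\cB(v,w)F(w)\dd w$, with $\cA$ as in \eqref{e.cA} and
\[
\cB_i=2\Lambda(\rho+1)\big(J(q-p)\big)_i+\tr(\Phi D_p^2v_i).
\]
The rest of the proof uses only \eqref{e.Fbounds} and \eqref{e.F}.

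\begin{lemma}\label{l:structure}
\begin{enumerate}
\item[(a)] Each entry of $\cA$ and $\cB$ has the form $|z|^{-2}\Psi(v,w,z/|z|)$, where $\Psi$ is smooth on $\BB\times\BB\times\mathbb S^2$. Each derivative of $\Psi$, of order zero or more, is bounded by a constant times a negative power of $d_vd_w$.
\item[(b)] There is $\eps_0\in(0,\frac12)$, depending only on $m_0$ and $\|F\|_{L^\infty}$, such that for $v\in\BB$,
\[
\int_{\{d_w\geq2\eps_0\}}\cA(v,w)F(w)\dd w\gtrsim d_v^5\Id .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{l:kernel}, we have $\Phi=J^{-1}\cA J^{-1}$ and
\[
\Lambda(\rho+1)(q-p)=\frac{\rho^2}{\pp\qq^3}\Big((\rho+1)\frac{G^{-1}z}{|z|_v^3}+\frac{\qq p}{|z|_v}\Big).
\]
With $\omega=z/|z|$, we have $|z|_v=|z|\,|\omega|_v$ and $|\omega|_v\geq1$. Thus every term in $\cA$ and $\cB$ is $|z|^{-2}$ or $|z|^{-1}$ times a function $\Psi$ of the stated type. Since $|z|^{-1}=|z|^{-2}(w-v)\cdot\omega$, this proves (a).

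For (b), let $e$ be a unit vector and let $\Gamma$ be the line $v+\R Ge$. Then
\[
|z|_v^2\,(e\cdot Ge)-(z\cdot e)^2=(e\cdot Ge)\min_{\theta\in\R}|z-\theta Ge|_v^2\geq d_v\dist(w,\Gamma)^2 .
\]
Since $1-v\cdot w\geq d_v/2$ and $|z|_v\leq2d_v^{-1/2}$, formula \eqref{e.cA} gives $e\cdot\cA e\gtrsim d_v^5\dist(w,\Gamma)^2$. The set of $w\in\BB$ with $d_w<2\eps_0$ or $\dist(w,\Gamma)<\eps_0$ has measure $O(\eps_0)$. As $F$ is bounded, this set carries mass at most $m_0/2$ when $\eps_0$ is small. Integrating over its complement proves (b).
\end{proof}

\subsection{Truncated coefficients}

Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $0<\eps\leq\eps_0$, set $\chi_\eps(v)=\chi((1-|v|^2)/\eps)$. For $\cK=\cA$ or $\cB$, define
\[
\cK_\eps g(t,x,v)=\int\chi_\eps(v)\,\cK(v,w)\,\chi_\eps(w)\,g(t,x,w)\dd w .
\]

\begin{lemma}\label{l:smoothing}
There is $N=N(s_*)$ such that, for $0\leq\sigma\leq s_*+1$,
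\[
\|\cK_\eps g\|_\infty\lesssim\eps^{-N}\|g\|_\infty,\qquad \|\cK_\eps g\|_\sigma\lesssim\eps^{-N}\|\Dv^{-1}g\|_\sigma .
\]
\end{lemma}

\begin{proof}
Write $\cK_\eps g(v)=\int\Theta(v,z)g(v+z)\dd z$, and fix an integer $m\geq s_*+5$. The kernel $\Theta$ is supported in $\{|v|\leq1,\ |z|\leq2\}$. By Lemma \ref{l:structure}(a), there is $N$ such that
\[
|\partial_v^\alpha\partial_z^\gamma\Theta|\lesssim\eps^{-N}|z|^{-2-|\gamma|}\qquad\text{for }|\alpha|\leq m,\ |\gamma|\leq2 .
\]
The first bound follows. For the second, we claim that
\[
\Big|\iint e^{-iv\cdot(\eta-\eta')+iz\cdot\eta'}\,\Theta(v,z)\dd v\dd z\Big|\lesssim\eps^{-N}\langle\eta-\eta'\rangle^{-m}\langle\eta'\rangle^{-1}.
\]
The first decay factor comes from integrating by parts in $v$. For the second, when $|\eta'|\geq1$, split the integral smoothly at $|z|\approx1/|\eta'|$. Estimate the inner part directly, and integrate by parts twice in $z$ in the outer part. Each part contributes a factor $|\eta'|^{-1}$, which proves the claim. Consequently,
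\[
|\widehat{\cK_\eps g}(t,\xi,\eta)|\lesssim\eps^{-N}\int\langle\eta-\eta'\rangle^{-m}\langle\eta'\rangle^{-1}|\hat g(t,\xi,\eta')|\dd\eta' .
\]
Now use $1+r(\xi,\eta)\leq(1+|\eta-\eta'|)(1+r(\xi,\eta'))$ and Young's convolution inequality.
\end{proof}

\subsection{The equation for a block}

A \emph{cutoff} is a function $\zeta(t,x)\in C_c^\infty((0,\tau]\times\R^3)$. It need not vanish at $t=\tau$. Our induction hypothesis is
\[
\mathrm H(s):\qquad \|\zeta F\|_s\lesssim1\quad\text{for every cutoff }\zeta .
\]
Given $\zeta$, we write $\tilde\zeta$ for a cutoff with $0\leq\tilde\zeta\leq1$ that equals $1$ on the support of $\zeta$.

\begin{proposition}\label{p:block}
Assume $\mathrm H(s)$ for some $s\in[0,s_*]$. Let $g=\zeta F$, $\mu\geq1$, and $K=\mu^{\delta/8}$. Then $u=\Delta_\mu g$ is a block, and
\begin{equation}\label{e.block}
Yu=\partial_{ij}\Delta_\mu(A^\mu_{ij}g)+R_0,\qquad \|R_0\|\lesssim\mu^{\kappa-1-s},
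\end{equation}
where $A^\mu$ is a symmetric matrix satisfying
\begin{equation}\label{e.Amu}
K^{-1}\Id\lesssim A^\mu\lesssim K\Id,\qquad \|A^\mu-\Id\|_\sigma\lesssim K\big(1+\|\Dv^{-1}\tilde\zeta F\|_\sigma\big)\quad\text{for }0\leq\sigma\leq s_*+1 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{e.F},
\begin{equation}\label{e.g}
Yg=\partial_{ij}(A_{ij}g)-\partial_i(B_ig)+(Y\zeta)F .
\end{equation}
The functions $Ag$ and $Bg$ are bounded, by \eqref{e.Fbounds} and Lemma \ref{l:structure}(a). Hence $\partial_tg$ is bounded in $L^\infty_tH^{-2}_{x,v}$. Since $g$ has compact support and vanishes near $t=0$, it follows that $u$ is a block.

Take $N$ from Lemma \ref{l:smoothing}, increased so that $N\geq5$ and $\|\tilde\zeta\chi_\eps\|_{s_*+1}\lesssim\eps^{-N}$. Define
\[
\eps=\eps_0K^{-1/N},\qquad A^\mu=\cA_\eps(\tilde\zeta F)+(1-\tilde\zeta\chi_\eps)\Id,\qquad B^\mu=\cB_\eps(\tilde\zeta F).
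\]
Lemma \ref{l:smoothing} gives the upper bounds in \eqref{e.Amu}. Together with $\mathrm H(s)$, it also gives $\|B^\mu\|_\infty+\|B^\mu\|_s\lesssim K$. By Lemma \ref{l:structure}(b),
\[
A^\mu\gtrsim\big(\eps^5\tilde\zeta\chi_\eps+1-\tilde\zeta\chi_\eps\big)\Id\gtrsim K^{-1}\Id .
\]

Applying $\Delta_\mu$ to \eqref{e.g} yields the equation in \eqref{e.block}, with
\[
R_0=[Y,\Delta_\mu]g+\Delta_\mu\big((Y\zeta)F\big)-\partial_i\Delta_\mu(B_i^\mu g)+\partial_{ij}\Delta_\mu\big((A-A^\mu)_{ij}g\big)-\partial_i\Delta_\mu\big((B-B^\mu)_ig\big).
\]
We bound these terms in $L^2$. The first is $\lesssim\mu^{\kappa-1-s}$ by \eqref{e.LP}. The function $(Y\zeta)F$ is the product of $\tilde\zeta F$ with a smooth, compactly supported function, so the second term is $\lesssim\mu^{-s}$ by \eqref{e.product}. By \eqref{e.product} again, the third is $\lesssim K\mu^{1-s}\leq\mu^{\kappa-1-s}$.

For the last two terms, note that $\tilde\zeta=1$ on the support of $g$, and that $\chi_\eps(v)\chi_\eps(w)=1$ unless $d_vd_w\leq2\eps$. By \eqref{e.Fbounds}, $F(v)F(w)$ is bounded by a multiple of any power of $d_vd_w$. Lemma \ref{l:structure}(a) therefore gives
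\[
|(A-A^\mu)g|+|(B-B^\mu)g|\lesssim\eps^L\leq\mu^{-s_*-2},\qquad L=8N(s_*+2)/\delta .
\]
These functions are supported in a fixed compact set, so the last two terms are $\lesssim\mu^{-s_*}$.
\end{proof}

\section{Proof of higher regularity}\label{s:higher}

\begin{proof}[Proof of Theorem \ref{t:main}]
The bound $\mathrm H(0)$ holds because $F$ is bounded. In the first two steps, we assume $\mathrm H(s)$ for some $s\in[0,s_*]$ and deduce $\mathrm H(s+\delta/3)$. We use the notation of Proposition \ref{p:block}.

\medskip\noindent
\textbf{Step one: the coefficients gain regularity.}
By $\mathrm H(s)$ and \eqref{e.Amu}, we have $\|u\|\lesssim\mu^{-s}$ and $\|A^\mu-\Id\|_s\lesssim K$. Hence \eqref{e.block} and \eqref{e.product} give $\|Yu\|\lesssim K\mu^{2-s}$. By Lemma \ref{l:average} with $\nu=\mu^{1/4}/4$,
\[
\|\Dv^{-1}u\|^2\lesssim\nu^{-2}\|u\|^2+\nu\mu^{-\kappa}\|u\|\|Yu\|\lesssim\mu^{-2s}\big(\mu^{-1/2}+K\mu^{9/4-\kappa}\big)\lesssim\mu^{-2s-1/2},
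\]
since $\kappa-\delta/8\geq11/4$. By \eqref{e.sum}, $\|\Dv^{-1}\zeta F\|_{s+1/5}\lesssim1$. This holds for every cutoff, and in particular for $\tilde\zeta$. Returning to \eqref{e.Amu}, we obtain
\begin{equation}\label{e.gain}
\|A^\mu-\Id\|_{s+1/5}\lesssim K .
\end{equation}

\medskip\noindent
\textbf{Step two: the solution gains regularity.}
Rewrite \eqref{e.block} as
\[
Yu=\nabla_v\cdot(A^\mu\nabla_vu+R)+R_0,\qquad R_i=[\partial_j\Delta_\mu,(A^\mu-\Id)_{ij}]g .
\]
Apply \eqref{e.comm} with $\lambda=\mu^{1-2\delta}/16$ and $\sigma=s+\frac15$. The choice of $\delta$ in \eqref{e.delta} ensures that $(1-2\delta)(s+\frac15)\geq s+2\delta$. With \eqref{e.gain}, this gives
\[
\|R\|\lesssim K\mu\big(\mu^{-(1-2\delta)(s+1/5)}+\mu^{-2\delta-s}\big)\lesssim K\mu^{1-2\delta-s}.
\]
We also have $\|R_0\|\lesssim\mu^{2-3\delta-s}$ and $\kappa/3=1-\delta$. Lemma \ref{l:energy} therefore yields
\[
\|u\|\lesssim K^3\big(K\mu^{-1+\delta}\mu^{1-2\delta-s}+\mu^{-2+2\delta}\mu^{2-3\delta-s}\big)\lesssim K^4\mu^{-s-\delta}=\mu^{-s-\delta/2}.
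\]
By \eqref{e.sum}, $\mathrm H(s+\delta/3)$ holds. After finitely many repetitions, we reach $\mathrm H(s_*)$.

\medskip\noindent
\textbf{Step three: pointwise bounds for derivatives in $x$ and $v$.}
The exponent $s_*$ is arbitrary, and $1+r\gtrsim(1+|\xi|+|\eta|)^{1/3}$. Thus $g=\zeta F$ is bounded in $L^2_tH^m_{x,v}$ for every $m$. Since $g$ vanishes near $t=0$ and $\partial_tg$ is bounded in $L^\infty_tH^{-2}_{x,v}$,
\[
\sup_{t\leq\tau}\|g(t)\|_{H^m}^2\leq2\|g\|_{L^2_tH^{2m+2}}\|\partial_tg\|_{L^2_tH^{-2}}\lesssim1 .
\]
Take $\zeta=1$ near $(t,x)=(\tau,0)$. By the Sobolev embedding, every $(x,v)$-derivative of $F$ is bounded at $t=\tau$, $x=0$, uniformly in $v$. Now \eqref{e.Fbounds} and \eqref{e.F} are invariant under translations in $(t,x)$, so the same bounds hold on all of $[\tau,T]\times\R^6$. Replacing $\tau$ by $\tau/2$, we have them on $[\tau/2,T]\times\R^6$.

\medskip\noindent
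\textbf{Step four: time derivatives and weights.}
Let $X$ be the space of smooth functions of $(x,v)$ that vanish for $v\notin\BB$ and have bounded derivatives of all orders, equipped with the $C^m$ norms. By Taylor's theorem at $\partial\BB$, every $h\in X$ satisfies
\begin{equation}\label{e.taylor}
|\partial^\alpha h(x,v)|\leq C_{\alpha,L}\|h\|_{C^{|\alpha|+L}}\,d_v^L\qquad\text{for }v\in\BB\text{ and }L\in\mathbb N .
\end{equation}
Let $\Psi$ be as in Lemma \ref{l:structure}(a), and let $h_1,h_2\in X$. By \eqref{e.taylor}, the function $\Psi(v,w,\omega)h_1(x,v)h_2(x,w)$, extended by zero, is smooth with bounded derivatives. Differentiating under the integral sign, we see that
\[
(h_1,h_2)\mapsto\int_{|z|<2}|z|^{-2}\,\Psi(v,v+z,z/|z|)\,h_1(x,v)\,h_2(x,v+z)\dd z
\]
is a continuous bilinear map from $X\times X$ to $X$. Hence \eqref{e.F} takes the form
\[
\partial_tF=-v\cdot\nabla_xF+\mathcal N(F,F),
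\]
with $\mathcal N:X\times X\to X$ continuous and bilinear. By Step three, $F(t)$ is bounded in $X$ for $t\in[\tau/2,T]$. The equation shows that $F$ is Lipschitz in $t$ with values in $X$. By induction and the Leibniz rule, it is then smooth in $t$, with each $\partial_t^jF$ bounded in $X$.

By \eqref{e.taylor}, every derivative of $F$ in $(t,x,v)$ is therefore $O(d_v^L)=O(\pp^{-2L})$ for every $L$. Since $f=\pp^{-5}F(t,x,p/\pp)$, and all derivatives of $\pp^{-5}$ and $p/\pp$ are bounded, the chain rule gives the desired bound on $\pp^k\partial^\beta f$.

For given $\beta$ and $k$, the argument uses \eqref{e.Fbounds} for only finitely many $L$. By Theorem \ref{t:decay}(a), all the corresponding constants are controlled by $m_0$, $E_0$, $F_0$, and a single $M_\ell$, independently of $T$. This completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} S.~T. Beliaev and G.~I. Budker. The relativistic kinetic equation. \emph{Soviet Physics Dokl.}, 1:218--222, 1956.

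\bibitem{Bony} J.-M. Bony. Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 14:209--246, 1981.

\bibitem{Bouchut} F. Bouchut. Hypoelliptic regularity in kinetic equations. \emph{J. Math. Pures Appl. (9)}, 81:1135--1159, 2002.

\bibitem{BD} F. Bouchut and L. Desvillettes. Averaging lemmas without time Fourier transform and application to discretized kinetic equations. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 129:19--36, 1999.

\bibitem{CSS} S. Cameron, L. Silvestre, and S. Snelson. Global a priori estimates for the inhomogeneous Landau equation with moderately soft potentials. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, 35:625--642, 2018.

\bibitem{CDH} Y. Chen, L. Desvillettes, and L. He. Smoothing effects for classical solutions of the full Landau equation. \emph{Arch. Ration. Mech. Anal.}, 193:21--55, 2009.

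\bibitem{GS} R.~T. Glassey and W.~A. Strauss. Asymptotic stability of the relativistic Maxwellian. \emph{Publ. Res. Inst. Math. Sci.}, 29:301--347, 1993.

\bibitem{GH} W. Golding and C. Henderson. Global smooth solutions to the inhomogeneous Landau--Fermi--Dirac equation. Preprint, arXiv:2608.31071, 2026.

\bibitem{GIMV} F. Golse, C. Imbert, C. Mouhot, and A.~F. Vasseur. Harnack inequality for kinetic Fokker--Planck equations with rough coefficients and application to the Landau equation. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 19:253--295, 2019.

\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame, and R. Sentis. Regularity of the moments of the solution of a transport equation. \emph{J. Funct. Anal.}, 76:110--125, 1988.

\bibitem{HS} C. Henderson and S. Snelson. $C^\infty$ smoothing for weak solutions of the inhomogeneous Landau equation. \emph{Arch. Ration. Mech. Anal.}, 236:113--143, 2020.

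\bibitem{HSTT} C. Henderson, S. Snelson, A. Tarfulea, and M. Taskovi\'c. Global regularity and decay estimates for the relativistic Landau equation. Preprint, arXiv:2505.12017, 2025.

\bibitem{SG} R.~M. Strain and Y. Guo. Stability of the relativistic Maxwellian in a collisional plasma. \emph{Comm. Math. Phys.}, 251:263--320, 2004.

\bibitem{ST} R.~M. Strain and M. Taskovi\'c. Entropy dissipation estimates for the relativistic Landau equation, and applications. \emph{J. Funct. Anal.}, 277:1139--1201, 2019.

\bibitem{Taylor} M.~E. Taylor. \emph{Pseudodifferential Operators and Nonlinear PDE}. Progress in Mathematics 100, Birkh\"auser, Boston, 1991.

\bibitem{Wang} W. Wang. A note on relativistic kinetic Schauder estimates. Preprint, arXiv:2608.03126, 2026.

\end{thebibliography}

\end{document}
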